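# A Short Proof of the Finite Linear Program for Simple Robust Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller randomizes over finitely many given prices, knowing only that the buyer's valuation distribution lies in an ambiguity set. Wang (2025) shows that the best competitive ratio is the value of a finite linear program. The existing proof dualizes a problem over measures and then eliminates a continuum of constraints and a continuum of multipliers. We give a short proof that first rounds valuations up to a finite grid, after which Farkas' lemma is the only duality needed. We also show that the original statement omits a constraint qualification and is false without one. We supply the qualification, explain exactly which instances it excludes, and give a finite linear program that is exact in those instances as well.

## 1. Introduction

A seller who knows the distribution of the buyer's valuation can do no better than post one price (Myerson 1981, Riley and Zeckhauser 1983). A seller who knows only a few statistics can gain by randomizing, and often prefers to randomize over a short list of prices. Evaluating such a list appears to require a search over all distributions consistent with the statistics. The following example suggests that a much smaller search is enough.

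**Example 1.** *Valuations lie in $[0,100]$ and have mean at least $50$. The seller posts the price $40$. Raise every valuation below $40$ to just under $40$, and every other valuation to just under $100$. In the limit, the seller's revenue is unchanged, while the mean and the revenue of a fully informed seller can only rise. If $q$ is the mass at the upper point, the mean constraint becomes $q\ge 1/6$. The revenue ratio is $40q/\max\{40,100q\}$, whose smallest value is $1/6$.*

Theorem 1 of Wang (2025) gives a finite linear program for the best ratio, for any list of prices and a broad class of ambiguity sets. Its proof passes through infinite-dimensional duality, although Example 1 needs none. We therefore ask two questions:

1. *Can the general theorem be proved as directly as Example 1?*
2. *When is it legitimate to treat a valuation "just under" a price as available to the adversary?*

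### 1.1. Main Results

We answer the first question with a three-step proof of the finite-LP theorem (Theorem 1). Farkas' lemma identifies the program with a game on finitely many valuations. Rounding up shows that the adversary can do no better in the original game. Placing atoms just below the grid points shows that it can do as well. Table 1 compares the two proofs.

**Table 1.** Ingredients of the two proofs

| Difficulty | Wang (2025) | This paper |
|---|---|---|
| Ratio objective | Change of variables in a fractional program over measures | Clear the denominator |
| Duality | Sion's minimax theorem on a space of measures | Farkas' lemma for a finite matrix |
| Continuum of valuations | Remove redundant dual constraints | Round up |
| Continuum of benchmark prices | Construct piecewise constant multipliers | The same rounding |

The second question concerns the statement itself. We leave Wang's program unchanged, but one direction of Theorem 1 uses a hypothesis that the original does not state (Assumption 2). Some such hypothesis is unavoidable: Example 2 meets all the original hypotheses, yet the program has value $0$ and the true ratio is $1/2$. The added hypothesis limits the result very little.

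- It is unnecessary if the adversary may place atoms at left limits $v-$, as in Wang's descriptions of worst-case distributions (Theorem 1).
- It holds whenever each constraint is a step function or can be satisfied strictly. It fails only when the program lets the adversary use an interval of valuations that the ambiguity set forbids (Proposition 1).
- With no qualification at all, the same proof gives an exact program once such intervals are removed (Proposition 2).

### 1.2. Related Literature

Our work belongs to the literature on robust pricing under the maximin ratio criterion. Eren and Maglaras (2010) study support information, and Wang et al. (2024) study moment information by linear programming. Anunrojwong et al. (2024) treat several criteria on a finite set of valuations, solving one dual program for each benchmark price. The model and the program studied here are due to Wang (2025), whose proof is the only one we know. Our references to that paper follow arXiv:2310.17392.

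Our argument is also related to work that identifies worst-case distributions directly. Allouah et al. (2023) and Bahamou et al. (2024) reduce the adversary's problem under quantile information to a one-dimensional search. Wang (2025) interprets the solutions for particular ambiguity sets through atoms just below the prices, and van Eck et al. (2026) use the same picture for worst-case revenue under mean–variance information. The picture is therefore not ours. Our contribution is to establish it for the whole class before dualizing, so that the duality step is finite.

The remaining tools are standard. Mixing with a strictly feasible point is the usual use of a Slater condition; see Shapiro (2001) for duality in moment problems. Removing unusable valuations in Section 3 is an elementary case of facial reduction (Borwein and Wolkowicz 1981).

### Notation

We write $f(v-)$ for the left limit of $f$ at $v$, $\delta_v$ for the unit mass at $v$, and $[N]=\{1,\dots,N\}$. A distribution $\mathbb F$ *charges* a set $C$ if $\mathbb F(C)>0$.

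## 2. $n$-Level Robust Pricing Problem

The buyer's valuation lies in $[0,\bar v]$. The seller is given prices $0<v_1\le\dots\le v_n\le\bar v$ and chooses a probability vector $\boldsymbol x$ over them. A buyer with valuation $v$ accepts every price up to $v$ and pays $t(v)=\sum_{l:\,v_l\le v}v_lx_l$ in expectation. Under a distribution $\mathbb F$, the seller's revenue and the full-information benchmark are

$$
\mathrm{Rev}(\boldsymbol x,\mathbb F)=\int t\,d\mathbb F,\qquad \mathrm{OPT}(\mathbb F)=\sup_{p\in[0,\bar v]}p\,\mathbb F([p,\bar v]).
$$

The adversary, called nature, chooses a probability distribution on $[0,\bar v]$ from

$$
\mathcal F=\Big\{\mathbb F:\ \int\phi_k\,d\mathbb F\ge0\ \text{ for all }k\in[K]\Big\}.\tag{1}
$$

So that the ratio is defined, we suppose that $\mathcal F$ contains a distribution other than $\delta_0$. The seller solves

$$
\sup_{\boldsymbol x}\ \mathrm{CR}(\boldsymbol x),\qquad \mathrm{CR}(\boldsymbol x)=\inf_{\mathbb F\in\mathcal F\setminus\{\delta_0\}}\frac{\mathrm{Rev}(\boldsymbol x,\mathbb F)}{\mathrm{OPT}(\mathbb F)}.\tag{2}
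$$

Thus $\mathrm{CR}(\boldsymbol x)\ge r$ means that $\mathrm{Rev}(\boldsymbol x,\mathbb F)\ge r\,\mathrm{OPT}(\mathbb F)$ for all $\mathbb F\in\mathcal F$.

**Assumption 1.** *Breakpoints $0<b_1<\dots<b_m<\bar v$ divide $[0,\bar v]$ into $m+1$ segments, each breakpoint belonging to one of its two adjacent segments. Every $\phi_k$ is bounded, and is continuous and nondecreasing on every segment.*

This is Wang's Assumption 1 with the segments common to all $k$, as the original proof also requires. Section 3 removes this convention.

Sort the prices and breakpoints, keeping repetitions, as $u_1\le\dots\le u_{n+m}$. Put $N=n+m+1$ and $u_N=\bar v$, and define

$$
\underline\phi_{k,j}=\phi_k(u_j-),\qquad t_j=t(u_j-)=\sum_{l:\,v_l<u_j}v_lx_l .
$$

Each $t_j$ is linear in $\boldsymbol x$. Wang's program, with its two families of constraints written as one, is

$$
\begin{aligned}
\sup_{\boldsymbol x\ge0,\ \boldsymbol\lambda\ge0,\ r\ge0}\quad& r\\
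\text{s.t.}\quad& r\,u_i\,\mathbf 1[j\ge i]+\sum_{k=1}^K\underline\phi_{k,j}\lambda_{k,i}\le t_j\qquad\forall\, i,j\in[N],\\
&\sum_{l=1}^n x_l=1.
\end{aligned}\tag{3}
$$

Nature's finite counterpart of $\mathcal F$ is the polytope

$$
\mathcal Q=\Big\{\boldsymbol q\in\mathbb R_+^N:\ \sum_jq_j=1,\quad \sum_j\underline\phi_{k,j}\,q_j\ge0\ \text{ for all }k\in[K]\Big\}.
$$

Here $q_j$ is the mass of a type $u_j-$, who accepts exactly the prices below $u_j$ and has $\phi_k$-value $\underline\phi_{k,j}$. If only ordinary valuations are allowed, nature must approximate these types without leaving $\mathcal F$. Call constraint $k$ *slack* if $\int\phi_k\,d\mathbb F>0$ for some $\mathbb F\in\mathcal F$.

**Assumption 2.** *If constraint $k$ is not slack and $q_j>0$ for some $\boldsymbol q\in\mathcal Q$, then $\phi_k$ is constant on some interval $(u_j-\varepsilon,u_j)$.*

Assumption 2 holds for every list of prices when each constraint is slack or is a step function. Both assumptions therefore hold for the following families from Wang (2025), where each $I_k$ is a finite union of closed intervals.

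1. *Support and quantile sets:* $\phi_k(v)=\mathbf 1[v\ge\omega_k]-\xi_k$ with $\omega_k<\bar v$. These are step functions.
2. *Mean set:* $\phi(v)=v-\mu$ with $\mu<\bar v$. The distribution $\delta_{\bar v}$ shows that the constraint is slack.
3. *Multi-segment sets:* $\phi_k(v)=\mathbf 1[v\in I_k]-\xi_k$, provided that no point is both a left and a right endpoint of the intervals used.
4. *Segmented-mean sets:* $\phi_k(v)=\mathbf 1[v\in I_k](v-\mu_k)$, with the same proviso and with slack constraints. The constraints are slack, for instance, if the $I_k$ are disjoint and $\mu_k<\max I_k$ for all $k$.

**Theorem 1 (Finite-LP).** *Let Assumption 1 hold. For a probability vector $\boldsymbol x$ and a number $r\ge0$, consider the following statements.*

*(I) There is $\boldsymbol\lambda$ such that $(\boldsymbol x,\boldsymbol\lambda,r)$ is feasible for (3).*

*(II) For all $\boldsymbol q\in\mathcal Q$ and $i\in[N]$,*

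$$
\sum_{j}t_jq_j\ \ge\ r\,u_i\sum_{j\ge i}q_j.\tag{4}
$$

*(III) $\mathrm{CR}(\boldsymbol x)\ge r$.*

*Then (I) and (II) are equivalent, and they imply (III). Under Assumption 2 all three are equivalent, so Problems (2) and (3) have the same value and the same optimal vectors $\boldsymbol x$. If nature may also place mass on the types $u_j-$, these conclusions hold under Assumption 1 alone.*

Statement (II) explains the form of the program. The left side of (4) is the seller's revenue when nature chooses $\boldsymbol q$. The right side is $r$ times the revenue of a price just below $u_i$. The multipliers $\lambda_{1,i},\dots,\lambda_{K,i}$ certify this comparison for all $\boldsymbol q\in\mathcal Q$ at once. The proof is in the Electronic Companion.

## 3. Degenerate Ambiguity Sets

We first show that the original statement needs a qualification.

**Example 2.** *Let $\bar v=1$ and $\phi(v)=\min\{v-\tfrac12,0\}$, which is continuous and nondecreasing. This is the segmented-mean constraint with $I=[0,\tfrac12]$ and $\mu=\tfrac12$, and $\mathcal F$ consists of all distributions on $[\tfrac12,1]$. The single price $\tfrac12$ always sells, so its competitive ratio is $\tfrac12$. In (3), however, $u_1=\tfrac12$ and $\underline\phi_{1,1}=t_1=0$. The constraint with $i=j=1$ reads $r/2\le0$, so the program has value $0$.*

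In the original proof, the discrepancy enters at the duality step. The minimax theorem of Sion (1958) requires one of the two strategy sets to be compact, and neither is compact there.

Values at the breakpoints also matter if each $\phi_k$ may have its own segments.

**Example 3.** *Let $\bar v=1$, $\phi_1(v)=\mathbf 1[v\le\tfrac12]-\tfrac34$ and $\phi_2(v)=\mathbf 1[v\ge\tfrac12]-\tfrac34$. Then $\delta_{1/2}\in\mathcal F$, so the competitive ratio is at most $1$. But $\underline\phi_{1,j}+\underline\phi_{2,j}=-\tfrac12$ for every $j$. Taking $\lambda_{1,i}=\lambda_{2,i}=2r$ makes every $r\ge0$ feasible, so (3) is unbounded.*

To describe what goes wrong, cut $[0,\bar v]$ into *pieces*: the distinct points among $0,u_1,\dots,u_N$, and the open intervals between consecutive points. We call these intervals *gaps*.

**Proposition 1.** *Under Assumption 1, Assumption 2 is equivalent to the following condition: whenever $q_j>0$ for some $\boldsymbol q\in\mathcal Q$, some $\mathbb F\in\mathcal F$ charges the gap with right endpoint $u_j$.*

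In Example 2 the program lets nature use the gap $(0,\tfrac12)$, which $\mathcal F$ forbids. In Example 3 it overlooks the point $\tfrac12$, which $\mathcal F$ requires. Indexing the program by the pieces that nature can actually use corrects both problems.

**Proposition 2.** *Suppose only that each $\phi_k$ is bounded on $[0,\bar v]$ and nondecreasing on every gap. Let $C_1,\dots,C_M$ be the pieces charged by some member of $\mathcal F$, listed from left to right, so that $M\le2N+1$. Replace $N$ by $M$ and the data of (3) by*

$$
u_j=\sup C_j,\qquad \underline\phi_{k,j}=\sup_{C_j}\phi_k,\qquad t_j=\text{the value of }t\text{ on }C_j.\tag{5}
$$

*Then statements (I), (II) and (III) of Theorem 1 are equivalent. In particular, the resulting program solves Problem (2).*

**Remark 1.** The list $C_1,\dots,C_M$ can be found by finitely many linear programs. Start with all pieces and form $\mathcal Q$ from (5). Delete piece $j$ if $q_j$ vanishes throughout $\mathcal Q$. Also delete it if, for some $k$, the sum $\sum_{j'}\underline\phi_{k,j'}q_{j'}$ vanishes throughout $\mathcal Q$ and $\phi_k$ does not attain its supremum on that piece. Repeat until nothing is deleted.

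## 4. Summary and Future Directions

For fixed prices, nature loses nothing by pushing valuations up toward the next price or breakpoint. Making this reduction first turns the finite-LP theorem into an application of Farkas' lemma. It also isolates the one point where a constraint qualification is needed, and shows how to modify the program when the qualification fails.

Rounding up relies on the monotonicity of the constraint functions, so it does not apply to a variance bound. It would be useful to know whether a comparably short argument yields a finite program for the ratio objective in that case.

## References

Allouah A, Bahamou A, Besbes O (2023) Optimal pricing with a single point. *Management Science*. arXiv:2103.05611.

Anunrojwong J, Balseiro SR, Besbes O (2024) The best of many robustness criteria in decision making: Formulation and application to robust pricing. arXiv:2403.12260.

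Bahamou A, Besbes O, Mouchtaki O (2024) Fast revenue maximization. arXiv:2407.07316.

Borwein JM, Wolkowicz H (1981) Facial reduction for a cone-convex programming problem. *Journal of the Australian Mathematical Society, Series A* 30:369–380.

Eren SS, Maglaras C (2010) Monopoly pricing with limited demand information. *Journal of Revenue and Pricing Management* 9:23–48.

Myerson RB (1981) Optimal auction design. *Mathematics of Operations Research* 6:58–73.

Riley J, Zeckhauser R (1983) Optimal selling strategies: When to haggle, when to hold firm. *Quarterly Journal of Economics* 98:267–289.

Schrijver A (1986) *Theory of Linear and Integer Programming* (Wiley).

Shapiro A (2001) On duality theory of conic linear problems. *Semi-Infinite Programming: Recent Advances* (Kluwer), 135–165.

Sion M (1958) On general minimax theorems. *Pacific Journal of Mathematics* 8:171–176.

van Eck TSG, Kleer P, van Leeuwaarden JSH (2026) Mean-variance finite-menu pricing. arXiv:2611.36348.

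Wang S (2025) The power of simple menus in robust selling mechanisms. *Management Science*, doi:10.1287/mnsc.2023.03738. arXiv:2310.17392.

Wang S, Liu S, Zhang J (2024) Minimax regret robust screening with moment information. *Manufacturing & Service Operations Management*, doi:10.1287/msom.2023.0072.

---

# Electronic Companion

## EC.1. Proofs

The only outside result we use is the following form of Farkas' lemma (Schrijver 1986, Section 7.3).

> For a real matrix $A$ and a vector $\boldsymbol c$, the system $A\boldsymbol\lambda\le\boldsymbol c$ has a solution $\boldsymbol\lambda\ge0$ if and only if $\boldsymbol c^\top\boldsymbol q\ge0$ for every $\boldsymbol q\ge0$ with $A^\top\boldsymbol q\ge0$.

### EC.1.1. Proofs in Section 2

**Proof of Theorem 1.**

*Step 1: (I) ⇔ (II).* For each $i$, the constraints of (3) with that index form a separate system in $\lambda_{1,i},\dots,\lambda_{K,i}$. Apply Farkas' lemma with $A_{jk}=\underline\phi_{k,j}$ and $c_j=t_j-ru_i\mathbf 1[j\ge i]$. The nonzero vectors $\boldsymbol q\ge0$ with $A^\top\boldsymbol q\ge0$ are the positive multiples of members of $\mathcal Q$, and $\boldsymbol c^\top\boldsymbol q\ge0$ is (4).

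*Step 2: (II) ⇒ (III).* Round each valuation $v$ to the first index $j=j(v)$ with $u_j>v$. If $v$ is the right endpoint of the segment containing it, take instead the first $j$ with $u_j=v$. In the first case, $[v,u_j)$ lies in one segment, on which every $\phi_k$ is nondecreasing. In the second, $\phi_k(v)=\underline\phi_{k,j}$ by continuity. In both cases, every price below $u_j$ is at most $v$. Hence

$$
v\le u_{j(v)},\qquad t(v)\ge t_{j(v)},\qquad \phi_k(v)\le\underline\phi_{k,j(v)}\quad\text{for all }k.\tag{EC.1}
$$

Given $\mathbb F\in\mathcal F$, let $q_j=\mathbb F(\{v:j(v)=j\})$. The last inequality in (EC.1) gives $\boldsymbol q\in\mathcal Q$. Given a price $p$, let $i$ be the first index with $u_i\ge p$. Every $v\ge p$ has $u_{j(v)}\ge p$, and so $j(v)\ge i$. Therefore

$$
\mathrm{Rev}(\boldsymbol x,\mathbb F)\ \ge\ \sum_jt_jq_j\ \ge\ r\,u_i\sum_{j\ge i}q_j\ \ge\ r\,p\,\mathbb F([p,\bar v]).
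$$

Taking the supremum over $p$ gives (III).

*Step 3: (III) ⇒ (II) under Assumption 2.* By averaging finitely many members of $\mathcal F$, choose $\mathbb F^\circ\in\mathcal F$ that satisfies every slack constraint strictly. Fix $\boldsymbol q\in\mathcal Q$, $i\in[N]$ and $\eta\in(0,1)$. For $\theta\in(0,1)$, put

$$
\mathbb G=(1-\eta)\sum_jq_j\,\delta_{\theta u_j}+\eta\,\mathbb F^\circ.
$$

As $\theta\uparrow1$,

$$
\int\phi_k\,d\mathbb G\ \longrightarrow\ (1-\eta)\sum_j\underline\phi_{k,j}\,q_j+\eta\int\phi_k\,d\mathbb F^\circ\ \ge0.
$$

If constraint $k$ is slack, the limit is positive. If not, Assumption 2 shows that the integral equals its limit for $\theta$ near $1$. Thus $\mathbb G\in\mathcal F$ for all $\theta$ near $1$.

Now $t(\theta u_j)\le t_j$ and $t\le\bar v$, while the price $\theta u_i$ sells to every atom $\theta u_j$ with $j\ge i$. By (III),

$$
(1-\eta)\sum_jt_jq_j+\eta\bar v\ \ge\ \mathrm{Rev}(\boldsymbol x,\mathbb G)\ \ge\ r\,\mathrm{OPT}(\mathbb G)\ \ge\ r\,\theta u_i\,(1-\eta)\sum_{j\ge i}q_j.
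$$

Letting $\theta\uparrow1$ and then $\eta\downarrow0$ gives (4).

It follows that for each $\boldsymbol x$, the largest feasible $r$ in (3) is $\mathrm{CR}(\boldsymbol x)$. Hence (2) and (3) have the same value and the same optimal vectors $\boldsymbol x$.

Finally, suppose that nature may use the types $u_j-$. Step 2 still applies when $u_j-$ is rounded to $j$. In Step 3, the distribution $\sum_jq_j\delta_{u_j-}$ is itself admissible. It gives the seller $\sum_jt_jq_j$ and has benchmark at least $u_i\sum_{j\ge i}q_j$, so (III) implies (4) without Assumption 2. $\square$

The proof allows repeated grid points. It also allows a price of zero, if $0-$ is read as $0$.

### EC.1.2. Proofs in Section 3

Both propositions use the following lemma, which is not needed for Theorem 1.

**Lemma EC.1.** *Suppose that the functions $\phi_1,\dots,\phi_K$ are bounded, and are nondecreasing on a gap $C$ charged by some $\mathbb F\in\mathcal F$. If constraint $k$ is not slack, then $\phi_k$ is constant near the right end of $C$.*

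**Proof.** For each $h\in[K]$, let $a_h$ be the conditional mean of $\phi_h$ on $C$ under $\mathbb F$. If $\phi_h$ attains its supremum on $C$, then $\phi_h(w)\ge a_h$ for all $w\in C$ near the right end. If it does not, then $a_h<\sup_C\phi_h$, so $\phi_h(w)>a_h$ for all such $w$.

Move the mass $\mathbb F(C)$ to one point $w$ that works for every $h$. The new distribution lies in $\mathcal F$, and it strictly satisfies every constraint whose function does not attain its supremum on $C$. Since constraint $k$ is not slack, $\phi_k$ attains its supremum. By monotonicity, it is constant from that point on. $\square$

**Proof of Proposition 1.** The stated condition implies Assumption 2 by Lemma EC.1. Conversely, let Assumption 2 hold, and take $\boldsymbol q\in\mathcal Q$ with $q_j>0$. For $\theta$ near $1$, the distribution $\mathbb G$ of Step 3 belongs to $\mathcal F$, a fact that did not use (III). Its atom at $\theta u_j$ lies in the gap ending at $u_j$. $\square$

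**Proof of Proposition 2.** We follow the three steps above with the data (5). Step 1 is unchanged.

In Step 2, every $\mathbb F\in\mathcal F$ is carried by $C_1\cup\dots\cup C_M$. Let $j(v)$ be the index of the piece containing $v$. Then (EC.1) holds by (5). Prices $p>u_M$ earn nothing, and all other prices are treated as before.

In Step 3, place the mass $q_j$ at $w_j$, where $w_j=\theta u_j$ if $C_j$ is a gap and $w_j=u_j$ if it is a point. For $\theta$ near $1$ we have $w_j\in C_j$, and so $t(w_j)=t_j$. Moreover, $\phi_k(w_j)\to\underline\phi_{k,j}$ as $\theta\uparrow1$. Every $C_j$ is charged by a member of $\mathcal F$. Hence, if constraint $k$ is not slack, Lemma EC.1 gives $\phi_k(w_j)=\underline\phi_{k,j}$ for $\theta$ near $1$. Thus $\mathbb G\in\mathcal F$ as before. Since $w_j\ge\theta u_i$ for $j\ge i$, the final inequality of Step 3 is unchanged. $\square$

**Proof of Remark 1.** Suppose that the current list carries every member of $\mathcal F$, as it does initially. For $\mathbb F\in\mathcal F$, the vector $\boldsymbol q$ of masses of the pieces satisfies

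$$
0\le\int\phi_k\,d\mathbb F\le\sum_j\underline\phi_{k,j}\,q_j\qquad\text{for all }k,
$$

so $\boldsymbol q\in\mathcal Q$. The second inequality is strict if $\mathbb F$ charges a piece on which $\phi_k$ does not attain its supremum. Hence neither rule deletes a piece charged by a member of $\mathcal F$.

When the procedure stops, averaging gives a vector $\boldsymbol q\in\mathcal Q$ that has positive coordinates and strictly satisfies every constraint whose sum does not vanish throughout $\mathcal Q$. Each of the other functions $\phi_k$ attains its supremum on every remaining piece. With $w_j$ as in the previous proof and $\theta$ near $1$, the distribution $\sum_jq_j\delta_{w_j}$ therefore belongs to $\mathcal F$ and charges every remaining piece. $\square$
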